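\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\cc}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\Gamma}

\begin{document}

\title[Almost convexity and geodesic stackability]
{A short proof of the equivalence of almost convexity and geodesic stackability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brittenham and Hermiller proved that a group is almost convex if and only if it is geodesically stackable, and that the stackable structure can then be chosen algorithmic over the shortlex normal forms. We give a short, self-contained proof. One lemma on iterating a flow function yields both almost convexity and the solution of the word problem that the theorem requires. We also shorten the proof that groups with finite complete rewriting systems are algorithmically stackable.
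\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many solutions of the word problem move a path in a Cayley graph, by changes of bounded size, toward a tree of normal forms. Brittenham and Hermiller~\cite{BH} introduced stackable groups to describe such procedures, and characterized Cannon's almost convex groups~\cite{C} in these terms. The purpose of this paper is to simplify the proof of that characterization.

Let $G$ be a group with a finite symmetric generating set $A$ and Cayley graph $\ga$. Write $e_{g,a}$ for the directed edge labeled $a$ from $g$ to $ga$. Relative to a set $\cc=\{y_g\mid g\in G\}\subseteq A^*$ of normal forms, this edge is \emph{degenerate} if $y_{ga}=y_ga$ or $y_g=y_{ga}a^{-1}$ as words, and \emph{recursive} otherwise.

\begin{definition}[\cite{BH}]\label{def:stack}
A \emph{stackable structure} for $(G,A)$ consists of a normal form set $\cc$ containing the empty word, a well-founded strict partial order on the recursive edges, and a constant $M$, subject to the following condition. For each recursive edge $e_{g,a}$, some path of length at most $M$ from $g$ to $ga$ has all of its recursive edges smaller than $e_{g,a}$. If such a structure exists, $(G,A)$ is \emph{stackable}.
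\end{definition}

A \emph{flow function} $\Phi$ for a maximal tree $T$ of $\ga$ assigns to each directed edge $e$ a path $\Phi(e)$ with the same initial and terminal vertices, in such a way that:
\begin{itemize}
\item $\Phi(e)=e$ for every edge $e$ of $T$;
\item on the edges outside $T$, the transitive closure $<_\Phi$ of the relation ``$e'$ occurs in $\Phi(e)$'' is a well-founded strict partial order.
\end{itemize}
It is \emph{bounded} if the lengths of the paths $\Phi(e)$ are bounded. In Section~\ref{sec:flows} we check that the degenerate edges of a stackable structure form a maximal tree, so that the paths in Definition~\ref{def:stack} give an associated bounded flow function. The pair $(G,A)$ is \emph{algorithmically stackable} if it has a bounded flow function for which the set
\[
S_\Phi=\{(w,a,u)\in A^*\times A\times A^*\mid u\text{ labels }\Phi(e_{w,a})\}
\]
is decidable. Here $e_{w,a}$ starts at the element represented by $w$.

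Let $|g|$ be the distance in $\ga$ from the identity to $g$, and put $\alpha(e_{g,a})=\frac12(|g|+|ga|)$.

\begin{definition}[\cite{BH}]\label{def:geo}
The pair $(G,A)$ is \emph{geodesically stackable} if it has a stackable structure with geodesic normal forms, and an associated bounded flow function $\Phi$ such that $e'<_\Phi e$ implies $\alpha(e')<\alpha(e)$. If in addition $S_\Phi$ is decidable, the pair is \emph{geodesically algorithmically stackable}.
\end{definition}

We call such a $\Phi$ a \emph{geodesic flow function}. Our main subject is the following result, \cite[Theorem~4.3]{BH}. Almost convexity is recalled in Definition~\ref{def:ac}.

\smallskip
\noindent{\bf Theorem~\ref{thm:ac}.} {\em For a group $G$ with a finite symmetric generating set $A$, these conditions are equivalent:
\begin{enumerate}
\item $(G,A)$ is almost convex;
\item $(G,A)$ is geodesically stackable;
\item $(G,A)$ is geodesically algorithmically stackable over the shortlex normal forms.
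\end{enumerate}}
\smallskip

The proof in~\cite{BH} derives (1) from (2) by examining four configurations of a short path relative to a sphere. The last of these is divided in two at an auxiliary vertex. To derive (3) from (1), it constructs and computes a flow on three types of edges, and it quotes Cannon's solution of the word problem~\cite[Theorem~1.4]{C}.

We replace both the analysis of configurations and the appeal to Cannon's theorem by one statement about the balls $B(n)$ around the identity.

\smallskip
\noindent{\bf Lemma~\ref{lem:push}.} {\em Let $\Phi$ be a geodesic flow function. If a path $p$ of length $\ell$ has its endpoints in $B(n)$, then the reduction of $\Phi^\ell(p)$ lies in $B(n)$.}
\smallskip

\noindent For $\ell\le2$ this gives almost convexity. For $n=0$ it says that a loop of length $\ell$ becomes freely trivial after $\ell$ rounds of bounded substitutions, which solves the word problem. The lemma is proved by looking at a vertex farthest from the identity.

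To construct flow functions we use a criterion, Lemma~\ref{lem:height}, which also settles their computability. The same criterion covers the other class in the title of~\cite{BH}.

\smallskip
\noindent{\bf Theorem~\ref{thm:crs}.} {\em Every group with a finite complete rewriting system is algorithmically stackable.}
\smallskip

\noindent Our proof of this result, \cite[Theorem~4.1]{BH}, needs neither minimal systems nor prefix rewriting. The proof of Theorem~\ref{thm:ac} does not depend on it.

Several ingredients come from earlier work. The replacement paths in both theorems are those of~\cite{BH}, where the ones for rewriting systems are attributed to ideas of Hermiller and Meier~\cite{HM1}. The closest precursor of Lemma~\ref{lem:push} is the last configuration in the proof in~\cite{BH}, in which the flow is applied twice and subpaths in the tree are tightened. Lowering a loop one level at a time is the classical method for almost convex groups, going back to Cannon~\cite{C}. Our contribution is the single argument for all $\ell$ and $n$, and its use in both directions of the theorem.

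Almost convexity has related characterizations by tame combings~\cite{HM2} and by tame filling functions~\cite{BH2}. DeClerk~\cite[Theorem~B]{D} deduces it from length non-increasing regular convergent prefix-rewriting systems, with a division into cases like that of~\cite{BH}. Brittenham, Hermiller and Holt~\cite{BHH} strengthen the conclusion of Theorem~\ref{thm:crs} to autostackability. None of the cited results is used in our proofs.

\section{Notation}\label{sec:notation}

As in~\cite{BH}, no letter of $A$ represents the identity $\ep$ of $G$. We write $u=_Gv$ when two words represent the same element, and $y_w$ for the normal form of the element represented by $w$. The \emph{shortlex} order compares words first by length and then lexicographically, using an arbitrary fixed order on $A$. The set $\N$ contains $0$.

Paths are finite directed edge paths. A path is \emph{reduced} if no edge is immediately followed by its reverse. Deleting such pairs until none remain gives the \emph{reduction} of the path; on labels this is free reduction. A flow function is applied to a path edge by edge, so it can be iterated. Both operations preserve endpoints.

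A maximal tree $T$ determines the normal form set $\cc_T$ of labels of reduced paths in $T$ starting at $\ep$. Its degenerate edges are exactly the edges of $T$, and every prefix-closed normal form set arises in this way. The \emph{parent} of $g\ne\ep$ is the vertex preceding $g$ on the reduced path in $T$ from $\ep$. Each edge of $T$ joins a vertex to its parent. We call $T$ \emph{geodesic} if $\cc_T$ consists of geodesic words. In that case the parent of $g$ is at distance $|g|-1$ from $\ep$.

Give $\ga$ the path metric $d$ with edges of length $1$. For $n\in\N$, let $S(n)$ and $B(n)$ be the sphere and closed ball of radius $n$ about $\ep$ in this metric space. The farthest point of an edge $e$ from $\ep$ is at distance $\alpha(e)+\frac12$. Since $2\alpha(e)$ is an integer,
\begin{equation}\label{eq:ball}
e\text{ lies in }B(n)\quad\Longleftrightarrow\quad\alpha(e)<n.
\end{equation}
In particular, as in~\cite{BH}, an edge joining two vertices of $S(n)$ does not lie in $B(n)$.

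\section{Procedures for constructing normal forms and flow functions}\label{sec:flows}

We start with the passage between stackable structures and trees. The first three statements are from~\cite[Section~3]{BH}. We keep the cancellation argument used there, but do without the rewriting procedure and its termination proof.

\begin{proposition}\label{prop:tree}
The degenerate edges of a stackable structure form a maximal tree $T$, and its normal form set is $\cc_T$.
\end{proposition}

\begin{proof}
By well-founded induction, the endpoints of each edge are joined by a path of degenerate edges. Hence each $g\in G$ is reached from $\ep$ by a reduced path of degenerate edges.

Each step of such a path either appends its label to the current normal form, or deletes a final letter inverse to its label. The first step cannot delete, since $y_\ep$ is empty. A deletion cannot directly follow an appending step, since the path is reduced. So every step appends, and the path is labeled $y_g$. In particular the path is unique, which proves both claims.
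\end{proof}

\begin{corollary}\label{cor:flow}
The pair $(G,A)$ is stackable exactly when $\ga$ has a bounded flow function.
\end{corollary}

\begin{proof}
Given a stackable structure, let $\Phi$ fix the edges of $T$ and send each recursive edge to a path as in Definition~\ref{def:stack}. Then $<_\Phi$ is contained in the given order. Conversely, a flow function for $T$ with bound $M$ gives the structure $(\cc_T,<_\Phi,M)$.
\end{proof}

\begin{theorem}\label{thm:wp}
The word problem is solvable in every algorithmically stackable group.
\end{theorem}

\begin{proof}
Let $p$ be the path from $\ep$ labeled $w$. By well-founded induction, $\Phi^j(e)$ lies in $T$ for each edge $e$ and all large $j$, so the same holds for $\Phi^j(p)$. The edges of $T$ are exactly those fixed by $\Phi$. Using $S_\Phi$, we can therefore compute the labels of $p,\Phi(p),\Phi^2(p),\dots$ and stop at a path in $T$. Its label freely reduces to $y_w$.
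\end{proof}

We now turn to constructing flows. Fix a maximal tree $T$ and a \emph{height function} $\eta$ from the directed edges of $\ga$ to $\N$. A \emph{detour} for a recursive edge $e=e_{g,a}$ is a path from $g$ to $ga$ whose recursive edges all have height less than $\eta(e)$.

\begin{lemma}\label{lem:height}
Suppose that every recursive edge has a detour of length at most $M$, where $M\ge1$. Then $T$ has a flow function $\Phi$, bounded by $M$, such that $e'<_\Phi e$ implies $\eta(e')<\eta(e)$. If the maps $w\mapsto y_w$ and $(w,a)\mapsto\eta(e_{w,a})$ are computable, then $S_\Phi$ is decidable.
\end{lemma}

\begin{proof}
Let $\Phi$ fix the edges of $T$ and send each recursive edge to its detour with shortlex least label. Heights decrease along $<_\Phi$, which gives the first claim. Normal forms and heights determine whether an edge is recursive and whether a given word labels a detour for it. When they are computable, we find the label of $\Phi(e_{w,a})$ by testing words in shortlex order.
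\end{proof}

\section{Two classes of stackable groups}\label{sec:classes}

\subsection{Groups with complete rewriting systems}\label{sec:crs}

A \emph{finite complete rewriting system} for $G$ is a finite monoid presentation with relations directed as rules $u\to v$, satisfying two conditions. There is no infinite sequence of rewritings $xuz\to xvz$, and each $g\in G$ has exactly one representative $y_g$ that is \emph{irreducible}, meaning that no rule applies to it.

The alphabet can be made to fit our conventions. The empty word is irreducible, so the irreducible letters represent distinct nontrivial elements. Let $A$ consist of these letters and a new letter for each missing inverse. Take the rules $u\to y_u$, where $u$ is a new letter or an old left side lying in $A^*$. The irreducible words are unchanged. Each rewriting either lowers the number of new letters or is a nonempty sequence of old rewritings in a block of old letters, so the system still terminates.

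The height in the next proof is the standard derivation height of rewriting theory.

\begin{theorem}\label{thm:crs}
Every group with a finite complete rewriting system is algorithmically stackable.
\end{theorem}

\begin{proof}
The irreducible words are prefix-closed, and so determine a maximal tree $T$. Let $D(w)$ be the greatest length of a rewriting sequence starting at $w$. By K\"onig's lemma there are only finitely many such sequences, and listing them computes both $D(w)$ and $y_w$. Put $\eta(e_{g,a})=D(y_ga)$.

If $e_{g,a}$ is recursive, then $y_ga$ is reducible while $y_g$ is not. Thus $y_g=xu$ for some rule $ua\to v$. The path from $g$ labeled $u^{-1}v$ ends at $ga$, and its length is bounded because there are finitely many rules. Its part labeled $u^{-1}$ lies in $T$. Every other edge has the form $e_{xv_1,b}$ with $v=v_1bv_2$, and
\[
y_ga\ \to\ xv_1bv_2\ \to\cdots\to\ y_{xv_1}bv_2 .
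\]
Hence $D(y_ga)>D(y_{xv_1}bv_2)\ge D(y_{xv_1}b)$. The path is therefore a detour, and Lemma~\ref{lem:height} applies.
\end{proof}

\subsection{Almost convex groups}\label{sec:ac}

\begin{definition}[\cite{C}]\label{def:ac}
The pair $(G,A)$ is \emph{almost convex} if there is a constant $k$ such that, for every $n$, any two vertices of $S(n)$ at distance at most $2$ are joined in $B(n)$ by a path of length at most $k$.
\end{definition}

\begin{lemma}\label{lem:push}
Let $\Phi$ be a geodesic flow function. If a path $p$ of length $\ell$ has its endpoints in $B(n)$, then the reduction of $\Phi^\ell(p)$ lies in $B(n)$.
\end{lemma}

\begin{proof}
Let $T$ be the geodesic tree of $\Phi$, and let $q$ be the reduction of $\Phi^\ell(p)$. The $i$th edge $e$ of $p$ satisfies
\[
2\alpha(e)\le(n+i-1)+(n+\ell-i)<2n+\ell .
\]
Each application of $\Phi$ lowers the largest value of $2\alpha$ on the recursive edges of a path by at least $1$, as long as any remain. By~\eqref{eq:ball}, all recursive edges of $q$ lie in $B(n)$.

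Let $v$ be a vertex of $q$ farthest from $\ep$, and suppose that $|v|>n$. Then $v$ is not an endpoint of $q$, and $q$ enters and leaves $v$ by edges of $T$. Neither edge leads farther from $\ep$, so both are the edge of $T$ between $v$ and its parent. This is impossible, since $q$ is reduced. Thus all vertices of $q$ lie in $B(n)$. So do its edges in $T$, since each joins a vertex to its parent.
\end{proof}

\begin{theorem}\label{thm:ac}
For a group $G$ with a finite symmetric generating set $A$, these conditions are equivalent:
\begin{enumerate}
\item $(G,A)$ is almost convex;
\item $(G,A)$ is geodesically stackable;
\item $(G,A)$ is geodesically algorithmically stackable over the shortlex normal forms.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) includes (2).

\smallskip
\noindent\emph{(2) implies (1):}
Let $M\ge1$ bound a geodesic flow function. Apply Lemma~\ref{lem:push} to a path of length at most $2$ between two vertices of $S(n)$. The resulting path joins them in $B(n)$ and has length at most $2M^2$.

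\smallskip
\noindent\emph{(1) implies (3):}
Let $k$ be an almost convexity constant. The shortlex least representatives are geodesic and prefix-closed, so they determine a geodesic maximal tree $T$. Take the height function $2\alpha$.

Given a recursive edge $e$, let $n$ be the smaller of the distances from $\ep$ to its endpoints. If one endpoint lies in $S(n+1)$, replace it by its parent. We now have two vertices of $S(n)$ at distance at most $2$, and we join them in $B(n)$ by a path of length at most $k$. Every edge $e'$ of this path has $\alpha(e')<n\le\alpha(e)$. Adding the tree edge to the replaced endpoint, if there was one, gives a detour for $e$. Lemma~\ref{lem:height} now provides a geodesic flow function $\Phi$ bounded by $k+1$.

For a word $w$, let $\sigma(w)$ be the set of words obtained by replacing every letter $a$ of $w$, independently, by some word $u=_Ga$ of length at most $k+1$. There are only finitely many such pairs $(a,u)$, so $\sigma(w)$ is a finite set computable from $w$. Extend $\sigma$ to sets of words by taking unions. For $w$ of length $\ell$, we claim that
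\[
w=_G\ep\quad\Longleftrightarrow\quad
\text{some word in }\sigma^\ell(w)\text{ freely reduces to the empty word.}
\]
The right side implies the left because substitutions preserve the element represented. Conversely, if $w$ labels a loop $p$ at $\ep$, then the label of $\Phi^\ell(p)$ belongs to $\sigma^\ell(w)$. By Lemma~\ref{lem:push}, the reduction of $\Phi^\ell(p)$ lies in $B(0)=\{\ep\}$, so its label is empty.

The claim solves the word problem. We can therefore compute $y_w$ by searching in shortlex order, and $2\alpha(e_{w,a})$ by adding the lengths of $y_w$ and $y_{wa}$. By Lemma~\ref{lem:height}, $S_\Phi$ is decidable.
\end{proof}

\begin{remark}
The construction of $\Phi$ works for every geodesic maximal tree $T$ of an almost convex pair, and $S_\Phi$ is decidable whenever $\cc_T$ is. Lemma~\ref{lem:push} also recovers Cannon's result~\cite{C} that the distance $2$ in Definition~\ref{def:ac} can be increased to any $\ell$, here with constant $\ell(k+1)^\ell$. As in~\cite{BH}, the algorithm is for a fixed pair $(G,A)$: the finite table of pairs $(a,u)$ is part of the program.
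\end{remark}

\begin{thebibliography}{9}

\bibitem{BH} M.~Brittenham and S.~Hermiller, \emph{A uniform model for almost convexity and rewriting systems}, arXiv:1410.2342 (2014).

\bibitem{BH2} M.~Brittenham and S.~Hermiller, \emph{Tame filling invariants for groups}, arXiv:1410.2669 (2014).

\bibitem{BHH} M.~Brittenham, S.~Hermiller and D.~Holt, \emph{Algorithms and topology of Cayley graphs for groups}, arXiv:1307.4981 (2013).

\bibitem{C} J.~W.~Cannon, \emph{Almost convex groups}, Geom. Dedicata \textbf{22} (1987), 197--210.

\bibitem{D} A.~DeClerk, \emph{The falsification by fellow traveler property implies geodesic autostackability}, arXiv:2209.11912 (2022).

\bibitem{HM1} S.~Hermiller and J.~Meier, \emph{Tame combings, almost convexity and rewriting systems for groups}, Math. Z. \textbf{225} (1997), 263--276.

\bibitem{HM2} S.~Hermiller and J.~Meier, \emph{Measuring the tameness of almost convex groups}, Trans. Amer. Math. Soc. \textbf{353} (2001), 943--962.

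\end{thebibliography}

\end{document}
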